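\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\C}{\mathbb{C}}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\N}{\mathbb{N}}
\renewcommand*{\i}{\mathrm{i}}
\newcommand*{\e}{\mathrm{e}}
\renewcommand*{\d}{\mathrm{d}}
\newcommand*{\eps}{\varepsilon}

\subjclass[2020]{34A55, 34L25, 81Q20, 58J53}
\keywords{Semiclassical inverse problems, resonances, isospectrality, transfer matrices}

\begin{document}

\title[Isospectrality for Every Planck Constant]{Potentials Isospectral for Every Planck Constant and Densities on the 2-Sphere}
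\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct arbitrarily large families of smooth, compactly supported potentials on the line, no two related by a translation or a reflection, whose Schr\"odinger operators have exactly the same eigenvalues and resonances for every value of Planck's constant. As an application, we obtain isospectral, inequivalent densities on the $2$-sphere which are smooth, non-negative, and positive outside a set of arbitrarily small area.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
A real potential $V$ on the line defines a family of Schr\"odinger operators
\[
P_h(V)=-h^2\frac{\d^2}{\d x^2}+V,\qquad h>0.
\]
The semiclassical inverse spectral problem asks whether the spectra of all these operators together determine $V$, see~\cite{DHsurvey} for a survey. At best $V$ can be recovered up to a translation and a reflection of the line, and we call two potentials \textit{congruent} if they differ in this way.

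Colin de Verdi\`ere~\cite{CdV} reconstructs potentials satisfying a genericity condition from the asymptotics of the spectrum as $h\to0$. Some condition is needed. Using an idea of Fulling--Kuchment~\cite{FK}, Guillemin--Hezari~\cite{GH} found non-congruent perturbations of the harmonic oscillator whose spectra agree up to $O(h^\infty)$. However, they also proved that the ground state energies of their examples differ, and West~\cite{West} later treated the excited states.

For a compactly supported potential the natural spectral data comprise the resonances as well as the eigenvalues. Datchev--Hezari~\cite{DHres} proved that certain monotone radial potentials are determined by their semiclassical resonances. For one \textit{fixed} value of $h$, it is known from the work of Zworski~\cite{Zw} and Korotyaev~\cite{Kor} that different potentials on the line can have the same resonances. These examples come from inverse scattering, and their construction depends on the chosen $h$.

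Thus the known counterexamples are either approximate, or exact for a single $h$. This leaves the question of whether the exact data for all $h$ determine the potential.

\subsection{An isospectrality result}
We show that for compactly supported potentials the answer is negative.

\begin{maintheorem}\label{thm:A}
For every $N\in\N$ there exist $N$ pairwise non-congruent potentials $V_1,\ldots,V_N\in C_c^\infty(\R)$ with $V_j\leqslant0$ such that, for every $h>0$, the operators $P_h(V_1),\ldots,P_h(V_N)$ have the same eigenvalues, the same resonances with multiplicities, and the same transmission coefficient.
\end{maintheorem}

The proof is elementary and the potentials are explicit. Each consists of copies of a single well, which may be any symmetric one. The main observation is that in an array of identical scatterers all copies may be replaced simultaneously by their mirror images, without affecting the transmission through the array.

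Two classical facts are close to this observation. The first is that the trace of a word in two matrices from $\mathrm{SL}(2)$ is unchanged when the word is read backwards, see Horowitz~\cite{Ho}. The second is that reflecting one factor of a convolution preserves the autocorrelation. This is the standard source of homometric sets~\cite{RS}, and our potentials are homometric in exactly this way. The autocorrelation only governs the term of second order in $V$ of the transmission coefficient. The point here is that, when the copies do not overlap, all other terms agree as well.

\subsection{Densities on the 2-sphere}
Let $g_0$ be the round metric on $S^2$. By a \textit{density} we mean a smooth function $\rho\geqslant0$ on $S^2$ which is not identically zero. Its \textit{spectrum} consists of the numbers $\Lambda$ for which
\begin{equation}\label{eq:density}
-\Delta_{g_0}u=\Lambda\rho\,u
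\end{equation}
has a non-zero smooth solution, counted with multiplicity. For $\rho>0$ this is the Laplace spectrum of the metric $\rho g_0$. Densities with zeros arise naturally in the variational theory of eigenvalues, see~\cite{Kok}.

\begin{maintheorem}\label{thm:B}
For every $N\in\N$ and $a>0$ there exist $N$ rotationally symmetric densities on $S^2$ with the same spectrum, each positive outside a set of area less than $a$, such that no homeomorphism of $S^2$ maps the zero set of one onto the zero set of another. In particular, the tensors $\rho g_0$ are pairwise non-diffeomorphic.
\end{maintheorem}

Let us be clear about what is not proved. Isospectral Riemannian metrics on higher-dimensional spheres were found by Gordon~\cite{Go} and Schueth~\cite{Sch}. Theorem~\ref{thm:B} falls short of producing such metrics on $S^2$, because our densities vanish on open sets and the proof needs this. For rigidity results on Riemannian spheres of revolution see~\cite{Ze}. For the same reason, Theorem~\ref{thm:A} says nothing about potentials which tend to infinity, such as those in~\cite{GH}.

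\section{Preliminaries}
\setcounter{maintheorem}{0}

\subsection{The Jost function}
The material in this section is standard, see for instance~\cite[Chapter~2]{DZ}. We keep track of a coupling constant throughout. For a real-valued $V\in C_c^\infty(\R)$ and $k,\lambda\in\C$ consider the equation
\begin{equation}\label{eq:ode}
-u''+\lambda Vu=k^2u.
\end{equation}
Let $f_+$ be the solution which equals $\e^{\i kx}$ to the right of the support of $V$, and let $f_-$ be the solution which equals $\e^{-\i kx}$ to the left of it. The \textit{Jost function} of $V$ is the Wronskian
\[
w_V(k,\lambda):=f_-f_+'-f_-'f_+.
\]
It does not depend on $x$ and is an entire function of $(k,\lambda)\in\C^2$.

For $\lambda=h^{-2}$, equation~\eqref{eq:ode} reads $P_h(V)u=h^2k^2u$. The eigenvalues of $P_h(V)$ are negative and simple. They are the numbers $-h^2\kappa^2$, where $\kappa>0$ and $w_V(\i\kappa,h^{-2})=0$. For $\mathrm{Im}\,k>0$ the resolvent $(P_h(V)-h^2k^2)^{-1}$ has the kernel
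\[
-\frac{f_-(\min(x,y))\,f_+(\max(x,y))}{h^2\,w_V(k,h^{-2})},
\]
which continues meromorphically to $k\in\C$. The \textit{resonances} are its poles, that is, the zeros of $w_V(\cdot,h^{-2})$ counted with their orders. Finally, the \textit{transmission coefficient} is $2\i k/w_V(k,h^{-2})$. Hence all the data appearing in Theorem~\ref{thm:A} are determined by $w_V$.

\begin{definition}
Two potentials $V,\tilde V\in C_c^\infty(\R)$ are called \textit{Jost equivalent} if $w_V=w_{\tilde V}$ on $\C^2$.
\end{definition}

\begin{lemma}\label{lem:congruent}
Congruent potentials are Jost equivalent.
\end{lemma}
\begin{proof}
The solutions belonging to $V(x-c)$ are $\e^{\pm\i kc}f_\pm(x-c)$, and the two exponential factors cancel in the Wronskian. The solutions belonging to $V(-x)$ are $f_\mp(-x)$. Exchanging the two solutions changes the sign of the Wronskian, and so does reflecting the variable.
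\end{proof}

\subsection{Transfer matrices}
Let $k\neq0$. A solution of~\eqref{eq:ode} has the form $a\e^{\i kx}+b\e^{-\i kx}$ to the left of the support of $V$, and the form $a'\e^{\i kx}+b'\e^{-\i kx}$ to the right of it. The \textit{transfer matrix} $M_V=M_V(k,\lambda)$ is defined by
\[
\begin{pmatrix}a'\\ b'\end{pmatrix}=M_V\begin{pmatrix}a\\ b\end{pmatrix},\qquad M_V=\begin{pmatrix}m_{11}&m_{12}\\ m_{21}&m_{22}\end{pmatrix}.
\]

\begin{lemma}\label{lem:transfer}
The transfer matrix has the following properties.
\begin{enumerate}
\item We have
\[
m_{22}=\frac{w_V(k,\lambda)}{2\i k},\qquad m_{11}=-\frac{w_V(-k,\lambda)}{2\i k},\qquad m_{12}m_{21}=m_{11}m_{22}-1.
\]
\item The transfer matrix of $V(x-c)$ is
\[
\begin{pmatrix}m_{11}&\e^{-2\i kc}\,m_{12}\\ \e^{2\i kc}\,m_{21}&m_{22}\end{pmatrix}.
\]
\item If $V$ is supported in $(-\infty,c]$ and $\tilde V$ in $[c,\infty)$, then $M_{V+\tilde V}=M_{\tilde V}M_V$.
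\end{enumerate}
\end{lemma}
\begin{proof}
To the right of the support we have $f_-=m_{12}\e^{\i kx}+m_{22}\e^{-\i kx}$ and $f_+=\e^{\i kx}$, which gives $w_V=2\i k\,m_{22}$. Replacing $k$ with $-k$ leaves~\eqref{eq:ode} unchanged and exchanges the two exponentials, so that $m_{11}(k,\lambda)=m_{22}(-k,\lambda)$. Since the Wronskian of any two solutions is constant, $\det M_V=1$. This proves~(1).

Passing from $u(x)$ to $u(x-c)$ multiplies $a,a'$ by $\e^{-\i kc}$ and $b,b'$ by $\e^{\i kc}$, which proves~(2).

For~(3), let $u$ be a solution for $V+\tilde V$, and write its Cauchy data at $c$ as those of $a''\e^{\i kx}+b''\e^{-\i kx}$. Then $M_V$ maps $(a,b)$ to $(a'',b'')$, and $M_{\tilde V}$ maps $(a'',b'')$ to $(a',b')$.
\end{proof}

\section{A Substitution Theorem}

The Jost function determines the product of the off-diagonal entries of the transfer matrix, but not the two factors. For this reason, replacing one part of a potential by a Jost equivalent one usually changes the Jost function of the whole. The situation is different when all parts are equal and all are replaced at once.

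\begin{proposition}\label{prop:subst}
Let $B,\tilde B\in C_c^\infty(\R)$ be Jost equivalent and supported in $[0,L]$. Let $c_1,\ldots,c_r\in\R$ satisfy $c_{j+1}-c_j\geqslant L$ for $1\leqslant j<r$. Then
\[
V(x)=\sum_{j=1}^rB(x-c_j)\qquad\text{and}\qquad\tilde V(x)=\sum_{j=1}^r\tilde B(x-c_j)
\]
are Jost equivalent.
\end{proposition}
\begin{proof}
Let $k\neq0$ and denote the entries of $M_B$ by $m_{pq}$. By Lemma~\ref{lem:transfer} we have $M_V=X_r\cdots X_1$, where
\[
X_j=\begin{pmatrix}m_{11}&\e^{-2\i kc_j}\,m_{12}\\ \e^{2\i kc_j}\,m_{21}&m_{22}\end{pmatrix}.
\]
Expanding the product gives
\[
(M_V)_{22}=\sum\,(X_r)_{p_rp_{r-1}}\cdots(X_2)_{p_2p_1}(X_1)_{p_1p_0},
\]
where the sum runs over all sequences $p_0,\ldots,p_r\in\{1,2\}$ with $p_0=p_r=2$. Such a sequence passes from $2$ to $1$ exactly as often as it passes from $1$ to $2$. Every summand therefore has the form
\[
\e^{2\i k\tau}\,m_{11}^{\alpha}\,m_{22}^{\beta}\,(m_{12}m_{21})^{\gamma},
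\]
where $\tau\in\R$ and the non-negative integers $\alpha,\beta,\gamma$ depend only on the sequence and on $c_1,\ldots,c_r$.

By part~(1) of Lemma~\ref{lem:transfer}, the three quantities $m_{11}$, $m_{22}$ and $m_{12}m_{21}$ are the same for $B$ and for $\tilde B$. It follows that $(M_V)_{22}=(M_{\tilde V})_{22}$. Hence $w_V=w_{\tilde V}$ for $k\neq0$, and by continuity also for $k=0$.
\end{proof}

\begin{example}
Let $B$ be supported in $[0,1]$ and non-zero on $(0,1)$, and suppose that it differs from its mirror image $\tilde B(x)=B(1-x)$. By Lemma~\ref{lem:congruent} and Proposition~\ref{prop:subst}, the potentials
\[
B(x)+B(x-1)+B(x-3)\qquad\text{and}\qquad\tilde B(x)+\tilde B(x-1)+\tilde B(x-3)
\]
are Jost equivalent. Both have support $[0,2]\cup[3,4]$. The identity is the only isometry of $\R$ which preserves this set, so the two potentials are not congruent.
\end{example}

\section{Construction of Examples}

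\subsection{Potentials on the line}\label{sub:line}
To obtain large families we iterate the substitution. Fix $L_0,\delta>0$. Let $B\in C_c^\infty(\R)$ be supported in $[0,L_0]$, non-zero on $(0,L_0)$, and such that $B(L_0-x)=B(x)$. Put $L_{n+1}=3L_n+\delta$.

For each word $\eps=(\eps_1,\ldots,\eps_n)\in\{+,-\}^n$ we define a potential $V_\eps$ supported in $[0,L_n]$. The empty word corresponds to $B$, and recursively
\begin{equation}\label{eq:rec}
\begin{aligned}
V_{(\eps,+)}(x)&:=V_\eps(x)+V_\eps(x-L_n)+V_\eps(x-2L_n-\delta),\\
V_{(\eps,-)}(x)&:=V_\eps(x)+V_\eps(x-L_n-\delta)+V_\eps(x-2L_n-\delta).
\end{aligned}
\end{equation}
We write $-\eps$ for the word obtained by changing all signs. Induction on $n$ using~\eqref{eq:rec} gives
\begin{equation}\label{eq:mirror}
V_\eps(L_n-x)=V_{-\eps}(x).
\end{equation}

\begin{lemma}\label{lem:equiv}
The $2^n$ potentials $V_\eps$ with $\eps\in\{+,-\}^n$ are Jost equivalent.
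\end{lemma}
\begin{proof}
For $n=0$ there is nothing to prove. Suppose the statement holds for $n$. By Proposition~\ref{prop:subst}, the potentials $V_{(\eps,+)}$ with $\eps\in\{+,-\}^n$ are Jost equivalent to each other. By~\eqref{eq:mirror} and Lemma~\ref{lem:congruent}, each $V_{(\eps,-)}$ is Jost equivalent to $V_{(-\eps,+)}$. This is the statement for $n+1$.
\end{proof}

The set where $V_\eps\neq0$ consists of $3^n$ open intervals, which we number from left to right. Two consecutive intervals either share an endpoint or are separated by a gap of length $\delta$. We call the sequence of length $3^n-1$ which records these alternatives the \textit{gap sequence} of $\eps$.

\begin{lemma}\label{lem:gaps}
A word $\eps$ is determined by its gap sequence. Reading the gap sequence of $\eps$ backwards gives the gap sequence of $-\eps$.
\end{lemma}
\begin{proof}
Let $1\leqslant j\leqslant n$. By~\eqref{eq:rec}, the restriction of $V_\eps$ to $[0,L_j]$ is $V_{(\eps_1,\ldots,\eps_j)}$. The interval with number $3^{j-1}$ ends at $L_{j-1}$. The next one begins at $L_{j-1}$ if $\eps_j=+$, and at $L_{j-1}+\delta$ if $\eps_j=-$. Thus the gap sequence determines $\eps_j$. The second claim follows from~\eqref{eq:mirror}.
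\end{proof}

We can now prove our main result.

\begin{maintheorem}
For every $N\in\N$ there exist $N$ pairwise non-congruent potentials $V_1,\ldots,V_N\in C_c^\infty(\R)$ with $V_j\leqslant0$ such that, for every $h>0$, the operators $P_h(V_1),\ldots,P_h(V_N)$ have the same eigenvalues, the same resonances with multiplicities, and the same transmission coefficient.
\end{maintheorem}
\begin{proof}
Choose $B\leqslant0$ and $n\geqslant1$ with $2^{n-1}\geqslant N$, and consider the $2^{n-1}$ potentials $V_\eps$ with $\eps_1=+$. By Lemma~\ref{lem:equiv} they have the same Jost function, and hence the same spectral data for every $h>0$.

An isometry of $\R$ which carries $V_\eps$ to $V_{\eps'}$ either preserves or reverses the gap sequence. Lemma~\ref{lem:gaps} then gives $\eps'=\pm\eps$. Since both words begin with $+$, we conclude that $\eps'=\eps$.
\end{proof}

\begin{remark}
The statement about eigenvalues is not vacuous. Since $V_\eps\leqslant0$ is not identically zero, $P_h(V_\eps)$ has an eigenvalue for every $h>0$, and the number of eigenvalues is of order $1/h$ as $h\to0$.
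\end{remark}

\subsection{Densities on the sphere}
On the complement of the poles of $S^2$ we use Mercator coordinates $(x,\theta)\in\R\times\R/2\pi\Z$, in which
\[
g_0=\frac{\d x^2+\d\theta^2}{\cosh^2x}.
\]
A non-zero potential $V\in C_c^\infty(\R)$ with $V\geqslant0$ defines a rotationally symmetric density $\rho_V:=V(x)\cosh^2x$. It is smooth on $S^2$ because it vanishes near the poles.

\begin{lemma}\label{lem:sphere}
The multiplicity of $\Lambda$ in the spectrum of $\rho_V$ is the number of $m\in\Z$ for which $w_V(\i|m|,-\Lambda)=0$.
\end{lemma}
\begin{proof}
In our coordinates,~\eqref{eq:density} becomes $-u_{xx}-u_{\theta\theta}=\Lambda Vu$. Each Fourier component $\phi(x)\e^{\i m\theta}$ of a smooth solution is again a smooth solution on $S^2$, and $\phi$ solves~\eqref{eq:ode} with $k=\i|m|$ and $\lambda=-\Lambda$.

To the right of the support of $V$, the only bounded solutions are the multiples of $f_+=\e^{-|m|x}$. This includes the case $m=0$, in which the second solution is $x$. Moreover, $\e^{-|m|x+\i m\theta}$ extends smoothly over the pole, being a non-negative power of the holomorphic coordinate $\e^{-x+\i\theta}$ or of its conjugate. The same holds on the left with $f_-$ in place of $f_+$.

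The solutions in the $m$-th Fourier mode therefore form a one-dimensional space if $f_+$ and $f_-$ are proportional, that is, if $w_V(\i|m|,-\Lambda)=0$. Otherwise this mode contains no non-zero solution. Multiplying~\eqref{eq:ode} by $\overline{\phi}$ and integrating shows that $m^2\leqslant|\Lambda|\max V$ for every mode which occurs. Hence only finitely many modes occur, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Take $B\geqslant0$ in Section~\ref{sub:line} and choose $n\geqslant1$ with $2^{n-1}\geqslant N$. For $\eps\in\{+,-\}^n$ with $\eps_1=+$, let $\rho_\eps$ be the density defined by the translated potential $V_\eps(x+L_n/2)$. By Lemmas~\ref{lem:congruent}, \ref{lem:equiv} and~\ref{lem:sphere}, these densities have the same spectrum.

The zero set $Z_\eps$ of $\rho_\eps$ consists of the two polar caps $|x|\geqslant L_n/2$, together with $3^n-1$ further components. Each of these is either a parallel or a closed annulus of width $\delta$ in the coordinate $x$. Taking $L_0$ large and $\delta$ small makes the area of $Z_\eps$ less than $a$.

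The complement of $Z_\eps$ consists of $3^n$ open annuli. Two of them are consecutive if and only if their closures meet a common component of $Z_\eps$. A homeomorphism of $S^2$ which maps $Z_\eps$ onto $Z_{\eps'}$ must therefore preserve or reverse their order. It also maps components of $Z_\eps$ with empty interior to components of $Z_{\eps'}$ with empty interior, and conversely. So it preserves or reverses the gap sequence, and Lemma~\ref{lem:gaps} gives $\eps'=\eps$ as before.
\end{proof}

\end{document}
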